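\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\pp}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\title{On linear reductions of the homogeneous Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Restrictions of the hodograph equations of the homogeneous Euler equation solve various systems of hydrodynamic type, provided that the hodograph functions obey suitable constraints. We study when these constraints can be linear. For hyperbolic systems in $d\geq2$ space dimensions it is shown that this happens exactly when the system decouples into homogeneous Euler equations with at least $d$ components each. For arbitrary systems, linearity forces the dispersion relation to split into linear factors, each carrying $d$ Riemann invariants. In particular, the multidimensional polytropic gas, shallow water and Jordan systems have no linear hodograph representation, even for potential flows.
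\end{abstract}

\section{Introduction}
The homogeneous, or pressureless, Euler equation
\begin{equation}
\pp{u}{t}+\sum_{a=1}^n\lambda_a(u)\pp{u}{x_a}=0\,,\qquad u=(u_1,\dots,u_n)\,,
\label{HEE}
\end{equation}
with $\lambda_a=u_a$ in the classical case, is solved by the hodograph equations $x_a-\lambda_a(u)t=f_a(u)$ with arbitrary $f$ \cite{Fai}. Konopelchenko and Ortenzi \cite{KO} restricted these equations to subspaces and imposed constraints on $f$. They obtained the diagonal systems in Riemann invariants, the Jordan systems, the polytropic gas and, formally for $n=\infty$, the Burgers and Korteweg--de Vries equations.

Their constraints are of two kinds. For the one-dimensional systems of hydrodynamic type they can be taken linear, so the reduced system is linearized. For the multidimensional systems they are nonlinear equations of determinant type. It is remarked in \cite{KO} that this nonlinearity appears to be typical, with equation (\ref{HEE}) as the exception.

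The present paper replaces this list of examples, and this remark, by a classification. If nonlinear constraints are allowed, an elementary argument shows that every system is a restriction of (\ref{HEE}) with finite $n$. The substantial question is therefore which reductions are linear. We consider an arbitrary real analytic system
\begin{equation}
\pp{u}{t}+\sum_{k=1}^dB_k(u)\pp{u}{x_k}=0\,,\qquad u=(u_1,\dots,u_n)\,,
\label{sys}
\end{equation}
and arbitrary hodograph equations
\begin{equation}
t\,L_0(u)+\sum_{k=1}^dx_kL_k(u)=f(u)\,,
\label{hodo}
\end{equation}
where $L_0,\dots,L_d$ and $f$ take values in $\R^n$. We call (\ref{sys}) a \emph{linear reduction} if (\ref{hodo}) produces its generic local solutions, and only solutions, as $f$ runs over some linear space. Nothing is assumed about the number, order or form of the linear equations for $f$.

The main result (Theorem \ref{main}) is that a hyperbolic system with $d\geq2$ is a linear reduction if and only if, near generic points and in suitable variables $u=(u^1,\dots,u^r)$, it reads
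\begin{equation}
\pp{u^i}{t}+\sum_{k=1}^d\lambda^i_k(u^i)\pp{u^i}{x_k}=0\,,\qquad u^i\in\R^{n_i}\,,\quad n_i\geq d\,,\quad i=1,\dots,r\,.
\label{dec}
\end{equation}
These are non-interacting homogeneous Euler equations. For $d=1$ and distinct velocities the same proof gives exactly the semi-Hamiltonian systems, whose modes do interact. Without any hyperbolicity, we show that the dispersion relation of a linear reduction is a product of linear factors, and that each factor carries $d$ independent Riemann invariants (Theorem \ref{split}). We also show that the nonlinearity of the constraints found in \cite{KO} for the multidimensional Jordan system and polytropic gas cannot be removed (Theorem \ref{gas}).

The closest earlier results concern $d=1$. Tsarev \cite{Tsa} proved that semi-Hamiltonian systems are linear reductions in the above sense. His method was extended to Jordan blocks in \cite{KK,XF,LPG} and to cyclic F-manifolds in \cite{AL1}. In the converse direction, Bolsinov, Konyaev and Matveev \cite{BKM1} and Arsie and Lorenzoni \cite{AL2} derived the existence of Riemann invariants, or the vanishing of the Haantjes tensor, from $n$ commuting flows of hydrodynamic type. Here no commuting flows are assumed. Problem 61 of \cite{BKM2} asks which one-dimensional systems can be reduced to a linear system and solved by the hodograph method. Theorem \ref{main} answers the corresponding question for hyperbolic systems in every dimension $d\geq2$.

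In several dimensions, implicit general solutions are known for matrix versions of (\ref{HEE}) \cite{SZ} and for its versions with forces or curvature \cite{KO2,KO3}. Hydrodynamic reductions \cite{FK} give special solutions depending on functions of one variable. I know of no earlier classification for $d\geq2$. The main outside tool used below is the theory of characteristic varieties of linear systems, including Gabber's theorem \cite{Gab,HTT}.

Section \ref{s-def} treats general restrictions and defines linear reductions. The constraints on $f$ are described in section \ref{s-con}. The dispersion relation is studied in section \ref{s-disp}, and the Jordan system and polytropic gas in section \ref{s-gas}. Hyperbolic systems are classified in sections \ref{s-hyp} and \ref{s-dec}. Section \ref{s-one} deals with $d=1$ and with non-hyperbolic examples.

\section{Restrictions of the Euler equation and linear reductions}
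\label{s-def}
Let $w(t,x_1,\dots,x_d)$ be any smooth function with $m$ components, defined near the origin, and put $n=\max(m,d+1)$. For $y\in\R^{n-1}$ set
\[
b(t,y)=\big(w(t,y_1,\dots,y_d),0,\dots,0\big)+c\,e_n\in\R^n\,,
\]
with a constant $c$ such that $b_n(0)\neq0$. The map $(s,t,y)\mapsto(t+s,(y,0)+s\,b(t,y))$ has Jacobian $\pm b_n$ at $s=0$, so it is a local diffeomorphism. Define $u=b(t,y)$ at the image point. Then $u$ is constant along straight lines with velocity $u$. Hence it solves the classical equation (\ref{HEE}), and on $x_{d+1}=\dots=x_n=0$ it equals $(w,0)+c\,e_n$.

So the smooth local solutions of any system with $m$ components are, up to a constant, restrictions of Euler solutions with $n=\max(m,d+1)$. For the Burgers and Korteweg--de Vries equations $n=2$ suffices. This is only the method of characteristics, and it does not help to find $w$. We now turn to the reductions that do.

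Write $x_0=t$, $B_0=I$ and $B(\xi)=\sum_{\mu=0}^d\xi_\mu B_\mu$. Differentiation of (\ref{hodo}) gives
\begin{equation}
A\,\pp{u}{x_\mu}=L_\mu\,,\qquad A=\pp{f}{u}-\sum_{\mu=0}^dx_\mu\pp{L_\mu}{u}\,.
\label{Au}
\end{equation}
A local solution $u(t,x)$ of (\ref{hodo}) is called \emph{regular} if $\det A\neq0$. Equations (\ref{hodo}) are the restriction to $y=0$ of the equations $y+\sum x_\mu L_\mu=f$, which solve the $d+1$ commuting Euler equations with $\lambda=-L_\mu$. The restrictions used in \cite{KO} have constant $L_1,\dots,L_d$.

Fix a point $u^*$ near which the $B_k$ are real analytic. A \emph{linear family} is a set $F$ of analytic maps from neighbourhoods of $u^*$ to $\R^n$ that is closed under linear combinations, taken on the intersection of the domains. The local solutions of any linear system of PDEs form such a family. So do the gradients of potentials obeying linear PDEs.

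The system (\ref{sys}) is a \emph{linear reduction at $u^*$} if there are analytic $L_0,\dots,L_d$ and a linear family $F$ with the following two properties.
\begin{itemize}
\item[(R1)] For each $f\in F$, every regular solution of (\ref{hodo}) solves (\ref{sys}).
\item[(R2)] There is a non-empty open set $O\subset(\R^n)^d$ such that every analytic germ of a solution of (\ref{sys}) with $u(0)=u^*$ and $\nabla_xu(0)\in O$ is a regular solution of (\ref{hodo}) for some $f\in F$.
\end{itemize}
This notion does not depend on the choice of the variables $u$. Adding a combination of the $L_\mu$ to $f$ translates the solution, so we shall assume that $L_\mu\in F$.

Inhomogeneous linear constraints give nothing new, since (R1) passes from an affine family to its linear span. For $\sum c_if_i$ with $\sum c_i\neq0$ this follows by rescaling $(t,x)$, and for $\sum c_i=0$ by continuity.

\section{Constraints on the hodograph functions}
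\label{s-con}
Let (\ref{sys}) be a linear reduction at $u^*$. We first express (R2) in terms of jets.

Fix $s\geq1$. Let $F_0$ be a finite-dimensional space of members of $F$ vanishing at $u^*$, whose $(s+1)$-jets at $u^*$ exhaust those of all such members. Each $f\in F_0$ with $\det f_u(u^*)\neq0$ defines a regular solution with $u(0)=u^*$. The $(s+1)$-jet of its Cauchy data is an analytic function of the $(s+1)$-jet of $f$. By (R2) and the Cauchy--Kovalevskaya theorem, the image of this map has interior points in the space of jets with value $u^*$. By Sard's theorem the map is a submersion at some $f$.

Let $u$ be the solution defined by this $f$. The variation of its Cauchy data in a direction $h\in F_0$ is $-\delta_h$, where
\[
\delta_h(x)=A^{-1}h(u)\big|_{t=0}\,.
\]
So for every homogeneous vector polynomial $\pi$ of degree $m$, $1\leq m\leq s+1$, there is $h$ with $\delta_h=\pi+O(|x|^{s+2})$. Then $\epsilon^{-m}\delta_h(\epsilon z)\to\pi(z)$ with all derivatives as $\epsilon\to0$. Polynomials of degree at most $s+1$ vanishing at $0$ have arbitrary $s$-jets at $e_1=(1,0,\dots,0)$, because the value at $0$ can be corrected by a multiple of $(1-z_1)^{s+1}$. Hence
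\begin{itemize}
\item[(J)] for all small $\epsilon\neq0$, the functions $\delta_h$, $h\in F_0$, have arbitrary $s$-jets at $x=\epsilon e_1$. The same is then true of the functions $h(u(0,x))$.
\end{itemize}

Next we collect all linear equations satisfied by $F$. Let $K$ be the algebraic closure of the field of complex meromorphic germs at $u^*$. The derivations $\partial_a=\partial/\partial u_a$ extend uniquely to $K$. Finitely many elements of $K$ can be realized as holomorphic functions near any point of a small neighbourhood of $u^*$ outside a proper analytic subset. Such points are called \emph{generic}. We regard $V=K^n$ as the space of vector fields and write $\partial_w=\sum w_a\partial_a$.

Let $\M$ be the space of linear differential expressions $\sum c_{a,J}\,\partial^Jf_a$, $c_{a,J}\in K$, in an indeterminate $f$, modulo those that vanish on all of $F$. It is a module over $K[\partial_1,\dots,\partial_n]$, filtered by the subspaces $\M_s$ of expressions of order at most $s$. The graded module $G=\gr\M$ is generated by $f_1,\dots,f_n$ over the polynomial ring $\mathrm{Sym}\,V$. Its support $\cC\subset V^*$ is the characteristic variety of the constraints.

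The dual of $G_1$ is the space $\sigma$ of matrices $C$ such that $(0,C)$ lies in the $K$-span of the pairs $(h,h_u)$, $h\in F$. By duality, a first order expression belongs to $\M_0$ if and only if its principal part vanishes when any $C\in\sigma$ is substituted for $f_u$. If $F'\subset F$ is a large enough finite-dimensional space, then at a generic real point $\sigma$ becomes the complexification of
\[
\sigma(u)=\{h_u(u):\ h\in F',\ h(u)=0\}\,.
\]

Denote by
\[
E=\Big\{q=(q_0,\dots,q_d)\in V^{d+1}:\ \sum_\mu B_\mu q_\mu=0\Big\}
\]
the space of first derivatives of solutions, and put $L=(L_0,\dots,L_d)$. Property (R1) and formula (\ref{Au}) at $t=0$, $x=0$ show that $A^{-1}L\in E$ for every invertible $A\in\sigma(u)$. After clearing denominators this is a polynomial identity. So it holds on $\sigma$, and over any extension of $K$. We claim that $\sigma$ has invertible elements and that
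\begin{equation}
\sigma\dashrightarrow E\,,\qquad A\mapsto A^{-1}L\,,\qquad\text{has Zariski dense image.}
\label{dom}
\end{equation}
To see this, use (J) with $s=1$, take $F'$ containing $F_0$ and the $L_\mu$, and put $\bar u=u(0,\epsilon e_1)$. The member $f-\epsilon L_1$ vanishes at $\bar u$ and has invertible derivative $A$ there. If $h(\bar u)=0$, the differential of the map (\ref{dom}) at $A$ sends $h_u$ to the element of $E$ with spatial components $-\nabla\delta_h$. So by (J) the map is a submersion at $A$. The evaluation $F'\to\R^n$ at $\bar u$ is onto, again by (J), so its kernels form a vector bundle near $\bar u$. The submersion property therefore persists at nearby generic points, which proves (\ref{dom}).

Let $A\in\sigma$ be invertible and $q=A^{-1}L$. Replacing $A$ by $A(I-\epsilon C)$ and expanding in $\epsilon$, one obtains
\begin{equation}
C^mq\in E\qquad\text{for all }C\in A^{-1}\sigma\,,\quad m\geq0\,.
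\label{pow}
\end{equation}
This too holds over any extension of $K$.

Now we restrict the constraints to a generic solution. Adjoin to $K$ indeterminates $u_{a,I}$, $|I|\geq1$, for all spatial derivatives of $u$, and let $\hat K$ be the algebraic closure of the resulting field. A hat will denote extension of scalars to $\hat K$. The total derivatives $D_0,\dots,D_d$, with $D_0$ defined by (\ref{sys}), are commuting derivations of $\hat K$. Put $p_\mu=D_\mu u$. The chain rule
\[
D_\mu(c\,g)=(D_\mu c)\,g+c\,\partial_{p_\mu}g\,,\qquad c\in\hat K\,,\quad g\in\M\,,
\]
makes $\hat\M$ a module over $\cD=\hat K[D_0,\dots,D_d]$.

The elements $D^If_a$, where $I$ runs over spatial multi-indices, are linearly independent over $\hat K$. Indeed, consider the matrix $(D^Ih_a)$ with $|I|\leq s$ and $h\in F_0$. Its entries are polynomial in the $u_{a,I}$ and analytic in $u$, and by (J) it has full rank at some jet.

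Since $p=(p_0,\dots,p_d)$ is a generic point of $E$ over $K$, (\ref{dom}) gives an invertible $A\in\hat\sigma$ with $Ap=L$. We fix it and set
\[
\cS=A^{-1}\hat\sigma\,,\qquad\phi=A^{-1}f\,.
\]
By (\ref{pow}), $\cS p\subset\hat E$. The independence of the $f_a$ and $D_kf_a$ shows that $Cp_1,\dots,Cp_d$ take arbitrary values as $C$ runs over $\cS$. So
\begin{equation}
\cS p=\hat E\,.
\label{Sp}
\end{equation}

Let $N\subset\hat\M$ be the $\cD$-module generated by the components of $\phi$, and let $N_s$ be spanned by their total derivatives of order at most $s$. We say that a vector belongs to a subspace when all its components do. By (\ref{Sp}) the principal part of $\sum B_\mu D_\mu\phi$ vanishes, so
\begin{equation}
\sum_\mu B_\mu D_\mu\phi\in N_0\,.
\label{lin}
\end{equation}
Let $\xi_\mu$ be the symbol of $D_\mu$. Relation (\ref{lin}) eliminates $D_0$, and the spatial derivatives are independent. Therefore
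\begin{equation}
\gr N=\text{the $\hat K[\xi]$-module with generators $\phi$ and relations }B(\xi)\phi=0\,.
\label{grN}
\end{equation}

We shall use two standard facts on finitely generated modules over $\cD$ or $K[\partial_1,\dots,\partial_n]$ (see \cite[Appendix D]{HTT}). A filtration is \emph{good} if it is obtained by assigning degrees to a finite set of generators.
\begin{itemize}
\item[(F1)] The support of the graded module, and the length (possibly infinite) of its localization at a prime ideal, do not depend on the good filtration. Neither can decrease on passing from a submodule to the whole module.
\item[(F2)] The ideal of each irreducible component of the support is closed under the Poisson bracket (Gabber \cite{Gab}).
\end{itemize}

\section{Dispersion relation and Riemann invariants}
\label{s-disp}
In this section the matrices $B_k$ are arbitrary. Let $\lambda^1,\dots,\lambda^r\in K^d$ be the distinct vectors for which the space of common left eigenvectors
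\[
W_i=\{\alpha\in V^*:\ \alpha B_k=\lambda^i_k\,\alpha\,,\ k=1,\dots,d\}
\]
is non-zero. For $Y=(Y_0,\dots,Y_d)$ write $q(Y)=\sum Y_\mu q_\mu$ and $\xi(Y)=\sum Y_\mu\xi_\mu$. Put
\[
\Lambda_i=(1,\lambda^i)\,,\qquad H_i=\{\xi:\ \xi(\Lambda_i)=0\}\,,\qquad\alpha\circ q=(\alpha(q_0),\dots,\alpha(q_d))\,.
\]
Clearly $\det B$ vanishes on each hyperplane $H_i$.

Let $0\neq\alpha\in\cC$. The fibre of $G$ at $\alpha$ is non-zero, so there is a functional $\chi\neq0$ on $G$ with $\chi(wg)=\alpha(w)\chi(g)$ for $w\in V$. Its restriction to $G_1$ is a rank one matrix $v\alpha\in\sigma$, where $v=\chi(f)\neq0$. For any invertible $A'\in\sigma$ and $q=A'^{-1}L$, relation (\ref{pow}) with $m=1$ gives $B(\alpha\circ q)A'^{-1}v=0$. By (\ref{dom}),
\begin{equation}
\det B(\alpha\circ q)=0\qquad\text{for all }q\in E\,.
\label{detq}
\end{equation}
The linear space $\alpha\circ E$ projects onto the last $d$ coordinates. It is proper, because $B(1,0,\dots,0)=I$. So it is a hyperplane $\xi_0+\sum\lambda_k\xi_k=0$, and this means that $\alpha B_k=\lambda_k\alpha$. Hence
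\begin{equation}
\cC\subset W_1\cup\dots\cup W_r\,.
\label{CW}
\end{equation}

Conversely, every characteristic of (\ref{sys}) comes from $\cC$. More precisely, let $0\neq\zeta\in\hat K^{d+1}$ and $\det B(\zeta)=0$. We show that there are non-zero $\alpha\in\hat\cC$ and $b\in\hat V$ with
\begin{equation}
b\alpha\in\cS\,,\qquad\alpha\circ p\in\hat K\zeta\,,\qquad B(\zeta)b=0\,.
\label{lift}
\end{equation}
Let $Q$ be the quotient of $\hat G$ by the graded submodule generated by the components of $B(\zeta)\phi$ and of $p(Y)\phi$, for all $Y$ with $\zeta(Y)=0$. Here $p(Y)\in\hat V$ acts as an element of degree one of $\mathrm{Sym}\,\hat V$.

For $s\geq1$ consider the $\cD$-module $\cD\hat\M_s\supset N$, with the good filtration in which $\hat\M_m$ has degree $m$ for $m\leq s$. Its graded module agrees with $\hat G$ in degrees at most $s$. By (\ref{grN}) and (F1) its support contains $\zeta$. So it carries a functional $\theta\neq0$ with $\theta(\xi_\mu g)=\zeta_\mu\theta(g)$.

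This functional is non-zero on $\hat G_s$. Otherwise it would vanish in lower degrees because $\zeta\neq0$, and in higher degrees because these are generated by $\hat G_s$. It annihilates $p(Y)\hat G_{s-1}$ when $\zeta(Y)=0$. Further, let $\pi\in\mathrm{Sym}^s\hat V$. By (\ref{lin}) one has $\sum B_\mu p_\mu\pi\phi=0$ in $\hat G_{s+1}$. So the element $\sum\xi_\mu B_\mu\pi\phi$ of degree $s+1$ is represented by an element of $\hat\M_s$, and it is zero in the graded module of $\cD\hat\M_s$. Applying $\theta$, one gets $\theta(\pi B(\zeta)\phi)=0$.

Thus $\theta$ descends to a non-zero functional on $Q_s$, and $Q_s\neq0$ for every $s$. By the Nullstellensatz the support of $Q$ contains some $\alpha\neq0$. Take a non-zero functional $\chi$ on the fibre of $Q$ at $\alpha$ and put $b=\chi(\phi)$. This gives (\ref{lift}).

By (\ref{CW}) this $\alpha$ lies in some $\hat W_i$, so that $\alpha\circ\hat E=\hat H_i$. We claim that $\zeta\in\hat H_i$. This is clear if $\alpha\circ p\neq0$. If $\alpha\circ p=0$, the matrix $C=b\alpha$ annihilates $p$. Polarization of (\ref{pow}) with $m=2$ gives $(CC'+C'C)p\in\hat E$ for all $C'\in\cS$. By (\ref{Sp}) it follows that $C\hat E\subset\hat E$, that is, $B(\eta)b=0$ for all $\eta\in\hat H_i$. The space $\{\eta:B(\eta)b=0\}$ is proper, so it equals $\hat H_i$, and it contains $\zeta$. Consequently the zero set of $\det B$ is $H_1\cup\dots\cup H_r$.

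Next, the cone $\cC_i=\cC\cap W_i$ has dimension at least $d$. Suppose not. The linear forms $p_1,\dots,p_d$ on $\hat V^*$ are generic over $K$, so their only common zero on $\hat\cC_i$ is $0$. By the previous paragraph and (\ref{lift}), every $\zeta\in\hat H_i$ outside the other hyperplanes is then of the form $\alpha\circ p$ with $\alpha\in\hat\cC_i$. This is impossible, since $\dim H_i=d$.

The spaces $W_i$ meet only at $0$. So $\cC$ has an irreducible component of dimension at least $d$ inside $W_i$. The vector fields whose symbols vanish on it form a distribution of corank at least $d$, which contains the annihilator of $W_i$. By (F2) this distribution is involutive. The differentials of its first integrals lie in $W_i$. The Frobenius theorem now completes the proof of the following statement.

\begin{theorem}\label{split}
Let $d\geq1$ and let (\ref{sys}) be a linear reduction at $u^*$. Then near every generic point
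\begin{equation}
\det\Big(\xi_0I+\sum_{k=1}^d\xi_kB_k\Big)=\prod_{i=1}^r\Big(\xi_0+\sum_{k=1}^d\lambda^i_k\xi_k\Big)^{n_i}\,,
\label{fact}
\end{equation}
and for each $i$ there are $d$ independent functions $R(u)$ with $dR\in W_i$. These functions obey $R_t+\sum_k\lambda^i_kR_{x_k}=0$ on every solution. The $\lambda^i$ and $R$ may be complex-valued.
\end{theorem}

\section{Jordan system and polytropic gas}
\label{s-gas}
The main multidimensional examples of \cite{KO} have the form
\begin{equation}
\pp{v}{t}+(v\cdot\nabla)v+\gamma(\rho)\nabla\rho=0\,,\qquad
\pp{\rho}{t}+v\cdot\nabla\rho+\kappa(\rho)\,\nabla\cdot v=0\,,
\label{gassys}
\end{equation}
with $v\in\R^d$ and $\gamma\not\equiv0$. The Jordan system has $\gamma=1$, $\kappa=0$. A gas with pressure $P(\rho)$, in particular shallow water, has $\gamma=P'/\rho$, $\kappa=\rho$. One finds
\[
\det B=\tau^{d-1}\Big(\tau^2-\gamma\kappa\sum_{k=1}^d\xi_k^2\Big)\,,\qquad\tau=\xi_0+\sum_{k=1}^dv_k\xi_k\,.
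\]

Let $d\geq2$. If $\kappa\not\equiv0$, the quadratic factor is irreducible, which contradicts (\ref{fact}). This factor also divides the determinant of any larger system (\ref{sys}) that contains (\ref{gassys}) as a closed subsystem, since its matrices are block triangular. If $\kappa\equiv0$, the only common left eigenvector is $d\rho$, while Theorem \ref{split} requires $d$ independent ones.

The determinant equations of \cite{KO} describe potential flows, and this smaller class needs a separate argument. Suppose that (R1) and (R2) hold with ``solution'' meaning ``irrotational solution'', and with $O$ open among the gradients for which $\nabla v$ is symmetric.

Irrotational analytic Cauchy data form a linear space and give irrotational solutions. The proof of (J) therefore applies, and it shows that the $\delta_h$ have arbitrary irrotational $s$-jets at $\epsilon e_1$. The only change is that the value of the velocity at $0$ is corrected by the gradient of a homogeneous polynomial of degree $s+2$ in $z-e_1$. In particular the jets of the density component are arbitrary, so
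\begin{equation}
\dim_K\M_s\geq\binom{s+d}{d}\,.
\label{growth}
\end{equation}
The proofs of (\ref{dom}), (\ref{pow}) and (\ref{detq}) are unchanged, with $E$ replaced by its subspace $E'$ on which $\nabla v$ is symmetric.

Let $0\neq\alpha=(\alpha',\alpha'')\in\cC$, where $\alpha'$ is the velocity part. The space $\alpha\circ E'$ again projects onto the last $d$ coordinates. So it is a hyperplane on which $\det B=0$, and the only such hyperplane is $\tau=0$. By (\ref{gassys}) this means that
\[
\gamma\,\alpha'\cdot\nabla\rho+\kappa\,\alpha''\,\nabla\cdot v=0\qquad\text{on }E'\,.
\]
Hence $\alpha'=0$ and $\dim\cC\leq1$. Then $\dim_K\M_s=O(s)$, contrary to (\ref{growth}). We have proved the following.

\begin{theorem}\label{gas}
For $d\geq2$ the system (\ref{gassys}) is not a linear reduction at any point, and the same is true for its potential flows. If $\kappa\not\equiv0$, no system (\ref{sys}) containing (\ref{gassys}) as a closed subsystem is a linear reduction.
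\end{theorem}

\section{Hyperbolic reductions: structure of the constraints}
\label{s-hyp}
Assume now that the linear reduction (\ref{sys}) is \emph{hyperbolic}. This means that $B'(\xi)=\sum_{k=1}^d\xi_kB_k$ is diagonalizable over $\R$ for all $\xi\in\R^d$ and all real $u$ near $u^*$. If $d=1$, assume also that the eigenvalues are simple.

We first show that the $B_k$ commute, following Kato's proof of the Motzkin--Taussky theorem \cite[Ch.~II, \S2]{Kato}. Fix a generic real point. By (\ref{fact}) the eigenvalues of $B'(\xi)$ are the real linear forms $\lambda^i\cdot\xi$. The spectral projectors $P_i(\xi)$ are rational and homogeneous of degree zero. They can have poles only on the real hyperplanes $(\lambda^i-\lambda^j)\cdot\xi=0$.

Take a real $\xi$ on such a hyperplane, and a real $\eta$ for which all $\lambda^j\cdot\eta$ are distinct. Put $c=\lambda^i\cdot\xi$ and $J=\{j:\lambda^j\cdot\xi=c\}$. The total projector $\Pi(\epsilon)=\sum_{j\in J}P_j(\xi+\epsilon\eta)$ is analytic at $\epsilon=0$, and $(B'(\xi)-c)\Pi(0)=0$ by hyperbolicity. So
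\[
\epsilon^{-1}\big(B'(\xi+\epsilon\eta)-c\big)\Pi(\epsilon)=\sum_{j\in J}(\lambda^j\cdot\eta)\,P_j(\xi+\epsilon\eta)
\]
is analytic too. Now $P_i(\xi+\epsilon\eta)$ is a fixed polynomial in this matrix, multiplied by $\Pi(\epsilon)$, so it stays bounded. Thus $P_i(\xi)$ has no poles and does not depend on $\xi$. Consequently, over $K$,
\[
B_k=\sum_{i=1}^r\lambda^i_kP_i\,,\qquad E=\{q:\ P_i\,q(\Lambda_i)=0\ \text{ for all }i\}\,.
\]
Put $V_i=\operatorname{im}P_i$ and $\Delta_i=\ker P_i$. By Theorem \ref{split}, $n_i=\dim V_i=\dim W_i\geq d$.

The aim of this section is to prove that every matrix in $\cS$ preserves every $\hat V_i$. Set
\[
T_i=D_0+\sum_k\lambda^i_kD_k\,,\qquad\ell_i=T_iu=p(\Lambda_i)\,.
\]
Relations (\ref{pow}) and (\ref{Sp}) give $P_iC^m\ell_i=0$ for $C\in\cS$, and $\cS\ell_i=\hat\Delta_i$. Polarizing the case $m=2$, one gets $P_iC(C'\ell_i)=-P_iC'(C\ell_i)$. So this vector depends only on $C\ell_i$ and $C'\ell_i$. In other words, there is a skew-symmetric bilinear map $\psi_i:\hat\Delta_i\times\hat\Delta_i\to\hat V_i$ with
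\begin{equation}
P_iCy=\psi_i(C\ell_i,y)\,,\qquad C\in\cS\,,\quad y\in\hat\Delta_i\,.
\label{psi}
\end{equation}
The case $m=3$ reads $\psi_i(C\ell_i,C^2\ell_i)=0$. Replacing $C$ by $C+C'$ with $C'\ell_i=0$, one obtains
\begin{equation}
\psi_i(y,C'y)=0\qquad\text{for }y\in\hat\Delta_i\,,\quad C'\in\cS\,,\quad C'\ell_i=0\,.
\label{cubic}
\end{equation}
We have to show that $\psi_i=0$.

The difficulty is that some derivatives of $f$ are transversal to the image of the solution, and these need not belong to $N$. Write $\phi_w=A^{-1}\partial_wf$ for $w\in\hat V$. Let $Z_i$ be the span of the components of $P_i\phi_w$, $w\in\hat V_i$. By (\ref{psi}),
\begin{equation}
P_i\phi_y-\psi_i\big((I-P_i)T_i\phi,\,y\big)\in N_0\,,\qquad y\in\hat\Delta_i\,.
\label{first}
\end{equation}
Hence $P_i\phi_w\in Z_i+N_1$ for all $w$, and $\phi_w\in Z_l+N_1$ for $w\in\hat V_l$.

The elements of $Z_i$ are transported with the velocity $\lambda^i$. Indeed, since $P_i\cS\ell_i=0$, one has $P_iA^{-1}\partial_{\ell_i}f=\Omega f$ for some matrix $\Omega$ over $\hat K$. Extend the $\partial_a$ to $\hat K$ and $\hat\M$ by letting them annihilate the adjoined indeterminates, and apply $\partial_w$ to this identity. With $f''$ denoting the second differential of $f$, the result is
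\[
P_iA^{-1}f''(\ell_i,w)=-P_i\phi_{\partial_w\ell_i}-\partial_w(P_iA^{-1})\,T_if+\Omega A\phi_w+(\partial_w\Omega)f\,.
\]
On the other hand,
\[
T_i(P_i\phi_w)=P_iA^{-1}f''(\ell_i,w)+P_i\phi_{T_iw}+T_i(P_iA^{-1})A\phi_w\,.
\]
Combining the two formulae, one gets for all $i$ and $l$
\begin{equation}
T_i(P_i\phi_w)\in Z_i+Z_l+N_1\,,\qquad w\in\hat V_l\,.
\label{transport}
\end{equation}
In particular $T_iZ_i\subset Z_i+N_1$.

As a consequence, the $Z_i$ with $i\neq j$ can be ignored on $H_j$. Precisely, let $\Theta(\xi)$ be a matrix of homogeneous polynomials of degree $s\geq1$ over $\hat K$. Then
\begin{equation}
\Theta(D)\phi\in N_{s-1}+\sum_{i\neq j}Z_i\quad\Longrightarrow\quad\Theta(\xi)P_j=0\ \text{ for all }\xi\in\hat H_j\,.
\label{test}
\end{equation}
To prove this, let $N'\supset N$ be the $\cD$-module generated by $\phi$ and the $Z_i$, $i\neq j$, with all generators in degree zero. By (\ref{lin}), (\ref{transport}) and the hypothesis, in $\gr N'$ one has
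\[
\xi(\Lambda_i)P_i\phi=0\quad(\text{all }i)\,,\qquad
\xi(\Lambda_i)Z_i\subset\sum_a\hat K[\xi]\,\phi_a\quad(i\neq j)\,,\qquad
\Theta(\xi)\phi=0\,.
\]
Localize at the prime ideal generated by $\xi(\Lambda_j)$. The forms $\xi(\Lambda_i)$, $i\neq j$, become invertible. So the localized module is a vector space over the function field of $\hat H_j$, spanned by the $n_j$ coordinates of $P_j\phi$. If $\Theta P_j$ did not vanish on $\hat H_j$, its dimension would be less than $n_j$. But the localization of $\gr N$ has length $n_j$ by (\ref{grN}). This contradicts (F1), and (\ref{test}) follows.

Now let $i,j,l$ be distinct and $y\in\hat V_l$. Applying $T_i$ to (\ref{first}) and using (\ref{transport}), one finds
\[
\psi_i\big((I-P_i)T_i^2\phi,\,y\big)\in Z_i+Z_l+N_1\,.
\]
By (\ref{test}) with $s=2$, $\xi(\Lambda_i)^2\psi_i(b,y)=0$ for $b\in\hat V_j$ and $\xi\in\hat H_j$. Hence
\begin{equation}
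\psi_i(\hat V_j,\hat V_l)=0\,,\qquad j\neq l\,.
\label{cross}
\end{equation}

It remains to treat $\psi_i$ on $\hat V_j\times\hat V_j$, $j\neq i$. For $d=1$ it vanishes by skew-symmetry, since $n_j=1$. For $d\geq2$ choose $\eta\neq0$ in $H_i\cap H_j$ and $Y$ with $\eta(Y)=1$, and put $e=P_j\,p(Y)$. For each $b\in\hat V_j$ the element $(\eta_0b,\dots,\eta_db)$ lies in $\hat E$. By (\ref{Sp}) it equals $C_b\,p$ for some $C_b\in\cS$, and then $C_b\ell_i=C_b\ell_j=0$. By (\ref{psi}) the matrix $P_jC_b$ vanishes on $\hat\Delta_j$, so
\[
P_jC_b\,e=P_jC_b\,p(Y)=b\,.
\]
Relations (\ref{cubic}) and (\ref{cross}) give $\psi_i(y,P_jC_b\,y)=0$ for all $y\in\hat V_j$. Taking $y=e$, we get $\psi_i(e,b)=0$ for every $b\in\hat V_j$. Polarizing in $y$, we get for $z\in\hat V_j$
\[
\psi_i(z,b)=\psi_i(z,P_jC_b\,e)=-\psi_i(e,P_jC_b\,z)=0\,.
\]
Thus $\psi_i=0$. By (\ref{psi}) the matrices of $\cS$ preserve all the $\hat\Delta_i$, and hence all the $\hat V_i$.

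\section{Hyperbolic reductions: decoupling}
\label{s-dec}
We keep the assumptions of section \ref{s-hyp}. The span of $\hat\sigma\hat V_i$ is $A\hat V_i$, so the decomposition $\bigoplus_iA\hat V_i$ is defined over $K$. Let $f^i$ be the column of the $n_i$ coordinates of $f$ in a $K$-basis of the $i$-th summand. For $y\in\Delta_i$ the principal part of $\partial_yf^i$ vanishes on $\sigma$. So all members of $F$ obey equations
\begin{equation}
\partial_yf^i=\sum_{j=1}^r\Gamma^{ij}(y)f^j\,,\qquad y\in\Delta_i\,.
\label{Gamma}
\end{equation}
The matrices $\Gamma^{ij}(y)$ are unique and $K$-linear in $y$, because $f_1,\dots,f_n$ are independent in $\M$.

Let $j,l\neq i$, $y\in V_j$ and $y'\in V_l$. Computing $\partial_{[y,y']}f^i\in Z_i+N_0$ from (\ref{Gamma}), one obtains
\[
\Gamma^{ij}(y')\,\partial_yf^j-\Gamma^{il}(y)\,\partial_{y'}f^l\in Z_i+N_0\,.
\]
The left side is bilinear, so the relation holds also for $y\in\hat V_j$, $y'\in\hat V_l$. Take $y=P_jp_k$ and $y'=P_lp_{k'}$ with $1\leq k,k'\leq d$. By (\ref{Gamma}), $\partial_yf^j-D_kf^j\in N_0$, and similarly for $y'$. Hence
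\begin{equation}
\Gamma^{ij}(P_lp_{k'})\,D_kf^j-\Gamma^{il}(P_jp_k)\,D_{k'}f^l\in Z_i+N_0\,.
\label{comp}
\end{equation}

We apply (\ref{test}) with $s=1$. For $l\neq j$ it gives $\Gamma^{ij}(P_lp_{k'})=0$. The components of $p_{k'}$ are indeterminates over $K$, so
\begin{equation}
\Gamma^{ij}(V_l)=0\,,\qquad i,j,l\ \text{distinct}\,.
\label{G1}
\end{equation}
If $d\geq2$, one can also take $l=j$, $k=1$, $k'=2$. Then (\ref{test}) gives
\[
\xi_1\Gamma^{ij}(P_jp_2)-\xi_2\Gamma^{ij}(P_jp_1)=0\qquad\text{on }\hat H_j\,.
\]
Since $\xi_1$ and $\xi_2$ are independent on $H_j$, it follows that $\Gamma^{ij}(V_j)=0$. This step has no analogue in one dimension, and it removes all interaction between different velocities.

So for $d\geq2$ equations (\ref{Gamma}) become
\begin{equation}
\partial_yf^i=\Gamma^{ii}(y)f^i\,,\qquad y\in\Delta_i\,.
\label{G2}
\end{equation}
For $y,y'\in\Delta_i$ they imply $\partial_{[y,y']}f^i\in\M_0$. Evaluating the principal part on $A$, one gets $P_i[y,y']=0$. Thus each real distribution $\Delta_i$ is involutive. Near a generic point let $u^i$ be a column of $n_i$ independent first integrals of $\Delta_i$. Together the $u^i$ are coordinates, and $du^i$ spans $W_i$. The system takes the form $u^i_t+\sum_k\lambda^i_k(u)\,u^i_{x_k}=0$.

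Finally, the $L_\mu$ belong to $F$, so they obey (\ref{G2}). Since $L(\Lambda_i)=A\ell_i$ and $\ell_i\in\hat\Delta_i$,
\begin{equation}
L^i_0+\sum_{k=1}^d\lambda^i_kL^i_k=0\,.
\label{LL}
\end{equation}
Differentiation along $y\in\Delta_i$ gives $\sum_k(\partial_y\lambda^i_k)L^i_k=0$. The columns $L^i_k$ represent the vectors $AP_ip_k$. These are linearly independent, because $n_i\geq d$ and the $p_k$ are generic. So $\lambda^i$ depends on $u^i$ only, and the system has the form (\ref{dec}).

Conversely, consider any analytic system (\ref{dec}). Regard $x$ and $\lambda^i$ as vectors of $\R^{n_i}$ by appending zeros, and take the hodograph equations
\begin{equation}
x-t\,\lambda^i(u^i)=f^i(u^i)\,,\qquad i=1,\dots,r\,,
\label{hodo-dec}
\end{equation}
with arbitrary analytic $f^i$. The matrix $A$ is block diagonal and (\ref{LL}) holds, so (\ref{Au}) gives (R1). Let $O$ be the set of gradients for which each $\nabla u^i$ has rank $d$. Cauchy data $u^i(0,x)$ with such a gradient extend to a local analytic diffeomorphism of $\R^{n_i}$. Take its inverse as $f^i$. The solution of (\ref{hodo-dec}) is then regular and has the given Cauchy data, and uniqueness of analytic solutions gives (R2). This completes the proof of the main result.

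\begin{theorem}\label{main}
Let $d\geq2$ and let the system (\ref{sys}) be analytic and hyperbolic near $u^*$. If it is a linear reduction at $u^*$, then near every generic real point an analytic change of the variables $u$ brings it to the decoupled form (\ref{dec}). Conversely, every analytic system (\ref{dec}) is a linear reduction at every point.
\end{theorem}

In particular, each velocity $\lambda^i$ solves the classical $d$-dimensional homogeneous Euler equation, and its trajectories are straight lines. The coefficients of $x$ in (\ref{hodo-dec}) are constant, so the answer is the same for the narrower class of restrictions used in \cite{KO}. The condition $n_i\geq d$ can always be met by adding passively transported scalars to a block.

\section{One-dimensional and non-hyperbolic reductions}
\label{s-one}
Let $d=1$ and let the eigenvalues $\lambda^i$ be real and simple. By Theorem \ref{split} a linear reduction has Riemann invariants $u^1,\dots,u^n$ near a generic point. The functions $L^i_1$ are non-zero, so we can rescale $f^i$ to get $L^i_1=1$. Then $L^i_0=-\lambda^i$ by (\ref{LL}), which holds for every $d$.

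By (\ref{Gamma}) and (\ref{G1}), for $j\neq i$ the derivative $\partial f^i/\partial u^j$ is a combination of $f^i$ and $f^j$ only. Its two coefficients are fixed by the solutions $L_1$ and $L_0$:
\begin{equation}
\pp{f^i}{u^j}=\gamma_{ij}\,(f^j-f^i)\,,\qquad\gamma_{ij}=\frac{1}{\lambda^j-\lambda^i}\pp{\lambda^i}{u^j}\,.
\label{Tsarev}
\end{equation}
Cross-differentiation gives linear algebraic relations between the $f^i$. Their coefficients vanish, since the values of $F$ span $\R^n$ at a generic point. The coefficient of $f^i$ yields the semi-Hamiltonian condition
\begin{equation}
\pp{\gamma_{ij}}{u^l}=\pp{\gamma_{il}}{u^j}\,,\qquad i,j,l\ \text{distinct}\,.
\label{sH}
\end{equation}
Conversely, under (\ref{sH}) the equations $x-\lambda^it=f^i$, with $f$ obeying (\ref{Tsarev}), define solutions of the diagonal system, and they give every local solution with all $u^i_x\neq0$. This is Tsarev's theorem \cite{Tsa}; see \cite{AL1} for the analytic category. So his class cannot be enlarged by any other choice of $L$ and $F$.

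\begin{theorem}
Near generic points, a strictly hyperbolic analytic system with $d=1$ is a linear reduction if and only if it has Riemann invariants and is semi-Hamiltonian.
\end{theorem}

Hyperbolicity cannot be dropped from Theorem \ref{main}. This is seen from the familiar device of letting the fields take values in a finite-dimensional commutative associative real algebra $\mathcal A$ with unit. Consider
\[
\pp{u}{t}+\sum_{k=1}^du_k\pp{u}{x_k}=0\,,\qquad x_k\cdot1-t\,u_k=f_k(u)\,,\qquad u\in\mathcal A^d\,,
\]
and let $F$ consist of the analytic maps with $\mathcal A$-linear differential. Then $A$ is $\mathcal A$-linear, and (\ref{Au}) gives (R1). Analytic Cauchy data extend by their Taylor series to a local map of $\mathcal A^d$ with $\mathcal A$-linear differential. If the gradient is invertible over $\mathcal A$, the inverse of this map is the required $f$, so (R2) holds. For $\mathcal A=\R[\varepsilon]/(\varepsilon^2)$ and $u=v+\varepsilon w$ one obtains
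\[
\pp{v}{t}+(v\cdot\nabla)v=0\,,\qquad\pp{w}{t}+(v\cdot\nabla)w+(w\cdot\nabla)v=0\,.
\]
This system is not diagonalizable where $w\neq0$, so it is not of the form (\ref{dec}).

Non-hyperbolic linear reductions, and one-dimensional ones with repeated velocities, are not classified here. For them Theorem \ref{split} gives necessary conditions only.

\end{document}
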